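# Spectral partition problems with many cells: sharp interface bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider partitions of a bounded convex or $C^{1,1}$ domain of $\mathbb R^N$ into $k$ cells which minimize the largest first Dirichlet eigenvalue, or any $p$-mean of these eigenvalues. We prove that the $(N-1)$-dimensional measure of the interface is comparable to $k^{1/N}$, uniformly in $k$ and $p$. In the plane, this is the order of growth conjectured by Bérard and Helffer. We also obtain uniform geometric estimates for the cells and, in the minimax case, a Weyl law and equidistribution with surface-order errors. The proof combines a penalized weak formulation, deformations of segregated functions and a blow-up argument.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain. For an integer $k\ge2$ and $p\in[1,\infty]$, consider

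$$
\mathfrak L_{k,p}(\Omega)=\inf\Big\{\Big(\frac1k\sum_{i=1}^k\lambda_1(\omega_i)^p\Big)^{1/p}\ \Big|\ \omega_i\subset\Omega\text{ nonempty, open, pairwise disjoint}\Big\}.\tag{1.1}
$$

Here $\lambda_1$ is the first Dirichlet eigenvalue, and the cost is $\max_i\lambda_1(\omega_i)$ when $p=\infty$. The *interface* of an optimal partition is $\Gamma=\Omega\setminus\bigcup_i\omega_i$. Our goal is to determine its size as $k\to\infty$.

For fixed $k$ there is a detailed theory. Existence and regularity were established by Conti, Terracini and Verzini [10], Caffarelli and Lin [7], Helffer, Hoffmann-Ostenhof and Terracini [15], and Tavares and Terracini [19]. Finer results on the singular set are due to Alper [2] and to Ognibene and Velichkov [18]. The estimates in these works depend on the number of cells or on the frequency of the solution.

For large $k$, most attention has gone to the value of (1.1). It is comparable to $k^{2/N}$, and in the plane the honeycomb conjecture predicts its asymptotics [5, 7]. That conjecture for $p=\infty$ is the subject of the recent preprint [20], and planar convergence rates are studied by Cen [8]. Neither work is used here.

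The corresponding question for the interface was studied by Bérard and Helffer [4]. For $N=2$ and $p=\infty$, they proved a lower bound of order $\sqrt k$ and conjectured that

$$
\lim_{k\to\infty}\frac{\mathcal H^1(\Gamma)}{\sqrt k}=\frac12\operatorname{Per}(H)\sqrt{|\Omega|},\tag{1.2}
$$

where $H$ is the regular hexagon of unit area. We know of no earlier upper bound of the expected order, in any dimension. Such a bound reads $\mathcal H^{N-1}(\Gamma)\le C\sqrt{\mathfrak L_{k,p}}$, so it is the analogue for optimal partitions of Yau's conjecture on nodal sets. The proof of Donnelly and Fefferman [12] for nodal sets uses analyticity, which fails at triple junctions. Moreover, for $p=\infty$ the optimality conditions involve $k$ Lagrange multipliers whose ratios are not controlled a priori.

A related scheme is that of Andrade, Moreira dos Santos, Santos and Tavares [3] for partitions with a volume constraint. They pass to a penalized functional of segregated functions, deform the combinations $u_i-\sum_{j\ne i}u_j$ to obtain differential inequalities with an error term, and exclude degeneration by blow-up. We adapt the first two steps in Section 2 to derive the optimality conditions.

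### 1.1. Main results and organization of the paper

Each cell of an optimal partition agrees, up to zero capacity, with the positivity set of its first eigenfunction, which is continuous in $\Omega$ (Corollary 2.2). We always choose this representative. Set $h=k^{-1/N}$.

**Theorem 1.1.** *Let $\Omega$ be convex or of class $C^{1,1}$. There is $C=C(\Omega)$ such that, for all $k\ge2$ and $p\in[1,\infty]$, every optimal partition for (1.1) satisfies*

$$
C^{-1}k^{1/N}\le\mathcal H^{N-1}(\Gamma)\le Ck^{1/N}.\tag{1.3}
$$

*Moreover, for $x\in\overline\Omega$ and $0<r\le h$:*

*i) $B_r(x)$ meets at most $C$ cells, and $\mathcal H^{N-1}(\Gamma\cap B_r(x))\le Cr^{N-1}$;*

*ii) if $x\in\overline{\omega_i}$, then $\omega_i\cap B_r(x)$ contains a ball of radius $r/C$;*

*iii) $\frac1k\sum_i\operatorname{diam}\omega_i\le Ch$.*

For finite $p$, the last estimate holds for each cell.

**Theorem 1.2.** *In the setting of Theorem 1.1, let $p<\infty$. Then $\operatorname{diam}\omega_i\le Ch$ for every $i$, with $C=C(\Omega,p)$. Consequently, each cell has volume comparable to $h^N$, boundary measure comparable to $h^{N-1}$, and a bounded number of neighbors.*

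For the minimax problem we obtain the following asymptotics. No novelty is claimed for (1.4) when $N=2$.

**Theorem 1.3.** *There is $\delta_N>0$ such that every bounded Lipschitz domain satisfies*

$$
\big|k-\delta_N|\Omega|\,\mathfrak L_{k,\infty}(\Omega)^{N/2}\big|\le C(\Omega)\,k^{1-1/N}.\tag{1.4}
$$

*If $\Omega$ is convex or $C^{1,1}$, then for every optimal partition with $p=\infty$ and every ball $B\subset\Omega$ of radius $r\ge h$,*

$$
\Big|\#\{i:\omega_i\cap B\ne\emptyset\}-k\frac{|B|}{|\Omega|}\Big|\le C(\Omega)\Big(\frac rh\Big)^{N-1}.\tag{1.5}
$$

Two questions are not settled here: the exact limit (1.2), and whether Theorem 1.2 holds for $p=\infty$.

The key result is Proposition 4.1, a doubling inequality at scale $h$ which is uniform in $k$ and $p$. If it failed, the eigenfunctions would somewhere be close to an exponential in one direction, and the cells there would be close to long cylinders. Those few cells could then be exchanged for balls with smaller eigenvalues.

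Section 2 derives the optimality conditions. Section 3 studies the consequences of a doubling inequality, and Section 4 proves that inequality. Section 5 estimates the interface, and Section 6 completes the proofs. Deformations and known facts are gathered in Appendix A.

## 2. Preliminaries and the penalized weak formulation

Unless stated otherwise, $\Omega$ is convex or $C^{1,1}$. Functions in $H^1_0(\Omega)$ are extended by zero. We call $u=(u_1,\dots,u_k)$ *segregated* if $u_i\ge0$ and $u_iu_j=0$ for $i\ne j$. In that case $|u|=\sum_iu_i$. Put

$$
\hat u_i=u_i-\sum_{j\ne i}u_j,\qquad \mathcal R(v)=\frac{\|\nabla v\|_2^2}{\|v\|_2^2},
$$

$$
H_k=\{w\in H_0^1(\Omega;\mathbb R^k)\text{ segregated}:\ \|w_i\|_2=1\text{ for all }i\}.
$$

The weak formulation of (1.1) is to minimize the $p$-mean of the $\mathcal R(w_i)$ over $H_k$. Minimizers exist by the direct method.

For $\mu\in[0,\infty)^k$ and an open set $O$, let $\mathcal S_\mu(O)$ be the class of segregated $u\in H^1_{loc}(O;\mathbb R^k)$ such that

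$$
-\Delta u_i\le\mu_iu_i,\qquad-\Delta\hat u_i\ge\mu_iu_i-\sum_{j\ne i}\mu_ju_j\qquad\text{in }O,\text{ for all }i.
$$

A point $x\in\Omega$ is *visible* from $o\in\overline\Omega$ if the segment $(o,x]$ lies in $\Omega$. An *admissible field* is a field $X(x)=\psi(x)(x-o)$, where $\psi\ge0$ is Lipschitz with compact support in $\mathbb R^N$ and every point of $\Omega\cap\{\psi>0\}$ is visible from $o$.

Membership of optimal partitions in $\mathcal S_\mu$ is known [10, 15, 19]. We also need the inequality (2.3) below, which reaches the boundary, with the same multipliers.

**Proposition 2.1.** *Let $\mu\in(0,\infty)^k$ be such that no $z\in H_k$ has $\mathcal R(z_i)<\mu_i$ for all $i$. Let $w\in H_k$ satisfy $\mathcal R(w_i)\le\mu_i$ for all $i$. Then $\mathcal R(w_i)=\mu_i$ for all $i$. Moreover, there are $a_i>0$ such that $u=(a_iw_i)_i$ belongs to $\mathcal S_\mu(\Omega)$ and, with $G=\sum_i\mu_iu_i^2$,*

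$$
-\Delta u_i\le\mu_iu_i\quad\text{in }\mathbb R^N,\tag{2.1}
$$

$$
\int\nabla u_i\cdot\nabla(\varphi u_i)=\mu_i\int\varphi u_i^2\quad\text{for every Lipschitz }\varphi,\tag{2.2}
$$

$$
\int 2\sum_iDX\nabla u_i\cdot\nabla u_i-(|\nabla u|^2-G)\operatorname{div}X\ \ge0\quad\text{for every admissible }X.\tag{2.3}
$$

*If $w$ minimizes $\sum_i\mathcal R(w_i)^p$ with $p<\infty$, one can take $a_i^2=\mu_i^{p-1}$.*

*Proof. Step 1 (Penalization).* For $0<\varepsilon<1$ and segregated $z$ with nonzero components, set

$$
F_\varepsilon(z)=\sum_i\Big(\varepsilon^4e^{(\mathcal R(z_i)-\mu_i)/\varepsilon^4}+\varepsilon^3\mathcal R(z_i)+\varepsilon^2\Big\|\frac{z_i}{\|z_i\|_2}-w_i\Big\|_2^2\Big).
$$

This functional has a minimizer $z^\varepsilon\in H_k$. Comparison with $w$ gives

$$
\sum_i\mathcal R(z_i^\varepsilon)+\varepsilon^{-1}\|z^\varepsilon-w\|_2^2\le\sum_i\mathcal R(w_i)+k\varepsilon .
$$

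Hence $z^\varepsilon\to w$ strongly in $H_0^1$. Define

$$
\mu_i^\varepsilon=\mathcal R(z_i^\varepsilon),\qquad b_i=e^{(\mu_i^\varepsilon-\mu_i)/\varepsilon^4}+\varepsilon^3,\qquad b=\max_ib_i,\qquad a_i^\varepsilon=\sqrt{b_i/b}.
$$

The assumption on $\mu$ gives $b\ge1$. By homogeneity, $u^\varepsilon=(a_i^\varepsilon z_i^\varepsilon)_i$ also minimizes $F_\varepsilon$.

*Step 2 (Inequalities with an error).* Let $v^t$ be a deformation of $u^\varepsilon$ of speed $M$, in the sense of Appendix A.1. Write $\mathcal E(v)=\sum_i\int(|\nabla v_i|^2-\mu_i^\varepsilon v_i^2)$. For fixed $\varepsilon$ we have $\mathcal R(v_i^t)-\mu_i^\varepsilon=O(t)$ and $\|v_i^t\|_2^2=b_i/b+O(t)$. Therefore

$$
0\le F_\varepsilon(v^t)-F_\varepsilon(u^\varepsilon)\le b\,\mathcal E(v^t)+4Mt\,\varepsilon^2\sum_i\frac1{a_i^\varepsilon}+O(t^2).
$$

Since $ba_i^\varepsilon=\sqrt{bb_i}\ge\varepsilon^{3/2}$, it follows that

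$$
\liminf_{t\to0^+}\frac{\mathcal E(v^t)}t\ge-4kM\sqrt\varepsilon.\tag{2.4}
$$

Deformation (a) of Lemma A.1 then gives

$$
\Big|\int\nabla u_i^\varepsilon\cdot\nabla\phi-\mu_i^\varepsilon u_i^\varepsilon\phi\Big|\le2k\sqrt\varepsilon\,\|\phi\|_2\qquad\text{if }\phi\in H_0^1(\Omega),\ |\phi|\le Cu_i^\varepsilon.\tag{2.5}
$$

The choice $\phi=\min(u_i^\varepsilon,t)$ shows that $u^\varepsilon$ satisfies (A.1). Thus (2.4) applies to deformation (b), as well as to (c).

*Step 3 (The limit).* Along a subsequence, $a_i^\varepsilon\to a_i\ge0$ with $\max_ia_i=1$. Then $u^\varepsilon\to u=(a_iw_i)_i$ strongly, and $\mu_i^\varepsilon\to\mathcal R(w_i)$. We first obtain the stated conditions with $\mathcal R(w_i)$ in place of $\mu_i$.

For (2.2), take $\phi=\varphi u_i^\varepsilon$ in (2.5). For (2.1), take $\phi=\varphi\min(u_i^\varepsilon/t,1)$ with $0\le\varphi\in C_c^\infty(\mathbb R^N)$, discard the nonnegative term containing $|\nabla u_i^\varepsilon|^2$, and let first $t$ and then $\varepsilon$ tend to zero. Deformations (b) and (c) give the inequality for $\hat u_i$ and (2.3).

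By Lemma A.2, the zero set of $u$ in $\Omega$ is negligible, so every $a_i$ is positive. If $\mathcal R(w_i)<\mu_i$, then $b_i\to0$ and $a_i=0$. Hence $\mathcal R(w_i)=\mu_i$ for all $i$.

For the last assertion, repeat the argument with $\sum_i\mathcal R(z_i)^p$ in place of $F_\varepsilon$. Then $b_i=p\mu_i^{p-1}$ and there is no error term. $\square$

The proposition applies to every minimizer $w$ of the weak formulation. We take $\mu_i=\mathcal R(w_i)$ if $p<\infty$, and $\mu_i=\max_j\mathcal R(w_j)$ if $p=\infty$. Applied to competitors, it gives:

> **(P)** If $z\in H_k$ and $\mathcal R(z_i)\le\mu_i$ for all $i$, then equality holds for all $i$, and $z\ne0$ a.e. in $\Omega$.

**Corollary 2.2.** *If $w$ minimizes the weak formulation, then the sets $\{w_i>0\}$ are open and connected, have first eigenvalues $\mu_i$, and solve (1.1). Up to sets of zero capacity, every solution of (1.1) arises in this way.*

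*Proof.* By Lemma A.2, $w$ is continuous in $\Omega$, so $w_i\in H_0^1(\{w_i>0\})$. Conversely, the first eigenfunctions of any partition form an element of $H_k$. Thus the two infima agree, and (P) identifies the eigenvalues. If $\{w_i>0\}$ were the disjoint union of two nonempty open sets, the restriction of $w_i$ to one of them would have Rayleigh quotient at most $\mu_i$, contradicting (P).

Given a solution of (1.1), choose first eigenfunctions $w_i\ge0$, each supported in one component of $\omega_i$. Then $w$ is a minimizer, and by (P) the cells have no other components. So $\omega_i\subset\{w_i>0\}$. The difference has zero capacity because $w_i\in H_0^1(\omega_i)$. $\square$

**Lemma 2.3.** *There is $C=C(\Omega)$ such that $C^{-1}k^{2/N}\le\mu_i\le Ck^{2/N}$ for all $i$.*

*Proof.* We claim that $\mu_{\max}\le6\mu_{\min}$. This is clear for $p=\infty$. For $p<\infty$, discard a cell with eigenvalue $\mu_{\max}$, and split another one with eigenvalue $\mu_{\min}$ into the nodal domains of its second eigenfunction. The Payne–Pólya–Weinberger inequality $\lambda_2\le(1+4/N)\lambda_1$ gives $\mu_{\max}^p\le2(3\mu_{\min})^p$, which proves the claim.

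The Faber–Krahn inequality gives $\mu_{\max}\ge ck^{2/N}$. Comparison with $k$ equal cubes gives $\mu_{\min}\le Ck^{2/N}$. $\square$

**Normalization.** Let $\kappa$ be the constant of Lemma A.3. Put $s=Ak^{1/N}$, with $A=A(\Omega)\geq1$ so large that $s\ge200\kappa$ and $\mu_i\le s^2$. We dilate by $s$, write $D=s\Omega$, and keep the notation $u,\omega_i,\mu_i,\Gamma$. Then

$$
\sigma\le\mu_i\le1,\qquad\sigma=\sigma(\Omega)>0.
$$

We call $u$, or any positive multiple of it, a *normalized minimizer*. Fix $r_*\ge1$ with $\lambda_1(B_{r_*})\le\sigma/2$, and set

$$
m(x,r)=\int_{B_r(x)}|u|^2 .
$$

This is positive for $x\in\overline D$. For $x\in\overline D$ and $r\le s/\kappa$, Lemma A.3 says:

**(G1)** In $B_r(x)$, the set $D$ is the epigraph of a $\kappa$-Lipschitz function. In particular, $D\cap B_r(x)$ contains a ball of radius $cr$, and so does $B_r(x)\setminus D$ if $x\in\partial D$.

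**(G2)** All of $D\cap B_r(x)$ is visible from some $o\in\overline D$ with $|o-x|\le\kappa r^2/s$.

Unless indicated, constants depend only on $\Omega$.

## 3. Consequences of a doubling inequality

We use a weighted frequency function as in Kukavica [16]. The use of star-shapedness at the boundary comes from [1, 17].

**Lemma 3.1.** *If $D\cap B_R(o)$ is visible from $o$, then $\log m(o,r)+r^2/2$ is a convex function of $\log r$ for $0<r\le R$.*

*Proof.* Take $o=0$, $H(r)=m(0,r)$ and $\psi=(r^2-|x|^2)^+$. By (2.2),

$$
I(r):=\int\psi\,(|\nabla u|^2-G)=2\int_{B_r}u\cdot(x\cdot\nabla u).
$$

The divergence theorem gives $rH'=NH+I$. Inequality (2.3) with $X=\psi x$ reads

$$
2\int_{B_r}|x|^2(|\nabla u|^2-G)\ge(N-2)I+4\int_{B_r}|x\cdot\nabla u|^2-2\int\psi G.
$$

Its left side equals $rI'-2I$, and $\int\psi G\le r^2H$. By the Cauchy–Schwarz inequality,

$$
r\Big(\frac IH\Big)'\ge\frac4H\int_{B_r}|x\cdot\nabla u|^2-\frac{I^2}{H^2}-2r^2\ge-2r^2.
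$$

Thus $rH'/H+r^2$ is nondecreasing. $\square$

**Lemma 3.2.** *Let $x\in\overline D$, $40\kappa R\le s$ and $m(x,2R)\le Km(x,R)$. Then $m(x,2r)\le K'm(x,r)$ for all $0<r\le R$, where $K'$ depends only on $K$ and $R$.*

*Proof.* Put $\beta(r)=\log(m(x,2r)/m(x,r))$. For $r\le R$, apply (G2) to $B_{2r}(x)$. The resulting point $o$ satisfies $\delta:=|o-x|\le r^2/(10R)$. Lemma 3.1 at the radii $r/2-\delta$, $r+\delta$ and $2r-\delta$ yields

$$
\beta(r/2)\le\frac{\log\frac{r+\delta}{r/2-\delta}}{\log\frac{2r-\delta}{r+\delta}}\,\big(\beta(r)+2r^2\big)\le\Big(1+C\frac rR\Big)\big(\beta(r)+2r^2\big).
$$

Iteration bounds $\beta(2^{-j}R)$ uniformly in $j$. At an intermediate radius, $\beta$ is at most the sum of two consecutive dyadic values. $\square$

The next result is a clean-up lemma (compare [6]) whose constant does not depend on $k$. Step 1 is the passage from doubling to the $A_\infty$ property, as in [13]. Step 2 follows an idea used for narrow nodal domains in [9].

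**Proposition 3.3.** *Let $x\in\overline D$, and suppose that $m(y,2t)\le Km(y,t)$ for all $y\in\overline D\cap B_2(x)$ and $t\le2$. There is $c=c(K,N)>0$ such that, if $r\le1$ and $\omega_i$ meets $B_r(x)$, then*

$$
\int_{B_{2r}(x)}u_i^2\ge c\,m(x,2r).
$$

*In particular, at most $1/c$ cells meet $B_1(x)$.*

*Proof. Step 1.* We claim that for each $\eta>0$ there is $\varepsilon=\varepsilon(\eta,K,N)\in(0,1)$ with the following property. If $y\in\overline D\cap B_1(x)$, $t\le1$ and $E\subset D\cap B_t(y)$, then

$$
\int_E|u|^2\le\varepsilon\,m(y,t)\quad\Longrightarrow\quad|E|\le\eta t^N.
$$

Otherwise, rescaling $|u|$ gives functions $f_n\ge0$ and sets $E_n\subset B_1$ with

$$
-\Delta f_n\le f_n,\qquad\int_{B_1}f_n^2=1,\qquad\int_{B_4}f_n^2\le K^2,\qquad|E_n|\ge\eta,\qquad\int_{E_n}f_n^2\to0.
$$

By (A.2), we may assume that $f_n\to f$ in $L^2_{loc}(B_4)$. We may also assume that $\overline{E_n}\to F$ in the Hausdorff distance and that $1_{E_n}\to\chi$ weakly-$*$. Then $\int\chi\ge\eta$, $\int\chi f^2=0$, and $\chi=0$ a.e. outside $F$. So $\{f=0\}$ has a density point $\xi\in F$.

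The doubling assumption passes to the limit:

$$
\int_{B_{2t}(\xi)}f^2\le K\int_{B_t(\xi)}f^2\qquad(t\le1).
$$

These integrals are positive, since $B_2(\xi)\supset B_1$. For small $t$ this contradicts (A.3).

*Step 2.* Fix $y\in\omega_i\cap B_r(x)$ and let $\theta(t)=m(y,t)^{-1}\int_{B_t(y)}u_i^2$. Choose $\eta=(2^NC_0K)^{-1}$, with $C_0$ from (A.3). If $t\le1$ and $\theta(t)\le\varepsilon$, then Step 1 gives $|\omega_i\cap B_t(y)|\le\eta t^N$. By (A.3),

$$
\theta(t/2)\le2^NC_0K\eta\,\theta(t)\le\varepsilon.
$$

But $\theta(t)=1$ for small $t$. Hence $\theta(r)>\varepsilon$, and the conclusion follows from $m(x,2r)\le K^2m(y,r)$. $\square$

## 4. Uniform doubling of minimizers

**Proposition 4.1.** *There is $K=K(\Omega)$ such that every normalized minimizer satisfies*

$$
m(x,2r)\le Km(x,r)\qquad\text{for all }x\in\overline D,\ 0<r\le4.
$$

*Proof.* By Lemma 3.2 it suffices to treat $r=4$. Suppose that $m(x_n,8)/m(x_n,4)\to\infty$ along a sequence of normalized minimizers, with parameters $k_n,p_n$. We pass to subsequences freely and usually omit the index $n$.

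If $k_n$ is constant, then so is $D$. Normalizing $\|u\|_2=1$, we obtain a limit in $L^2$ which is a nonzero element of some $\mathcal S_\mu(D)$. By Lemma A.2, $m(x_n,4)$ stays away from zero, a contradiction. Hence $s\to\infty$.

*Step 1 (A contact point).* Let $d$ be the intrinsic distance of $\overline D$. Since $\Omega$ is Lipschitz, $d$ is comparable to the Euclidean distance, uniformly in $s$. Choose $y$ maximizing

$$
q\mapsto m(q,1)\,e^{-2d(x,q)}\qquad\text{on }\overline D.
$$

Suppose that $d(x,y)\le L_0$ for all $n$, and put $R=L_0+4$. Covering $\overline D\cap B_{2R}(x)$ by unit balls gives $m(x,2R)\le C_Rm(y,1)\le C_Rm(x,R)$. By Lemma 3.2, this contradicts the choice of the sequence. Thus $d(x,y)\to\infty$.

Choose $L=L_n\to\infty$ with $L\le d(x,y)$ and $9\kappa L^2\le s$. Let $x'$ lie on a shortest path from $x$ to $y$, with $d(x',y)=L$. By (G2), $D\cap B_{3L}(x')$ is visible from a point $o$ with $|o-x'|\le1$. Put

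$$
\rho(q)=|q-o|,\qquad\nu=\nabla\rho.
$$

On $\overline D\cap B_{3L}(x')$ we have $|d(x',\cdot)-\rho|\le1$. Also $d(x,q)-d(x,y)\le d(x',q)-L$. So the maximality of $y$ gives

$$
m(q,1)\,e^{-2\rho(q)}\le C\,m(y,1)\,e^{-2\rho(y)}\qquad\text{for }q\in\overline D\cap B_{3L}(x').
$$

Consequently, $M(t):=\int_{B_t(y)}e^{-2\rho}|u|^2$ satisfies $M(t)\le Ct^NM(1)$ for $1\le t\le L$. For large $n$ there is then $\ell\in[\sqrt L,L/8]$ with

$$
M(4\ell)\le4^{2N+1}M(\ell).\tag{4.1}
$$

Indeed, otherwise iteration would give $M(L)\ge cL^{N+1/2}M(1)$. Notice that $\ell\to\infty$, that $B_{4\ell}(y)\subset B_{3L}(x')$, and that $\rho\ge\ell$ on $B_{4\ell}(y)$.

*Step 2 (The minimizer is almost exponential).* Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B_{2\ell}(y)$ and supported in $B_{3\ell}(y)$, with $|\nabla\zeta|\le2/\ell$. Write

$$
\langle f\rangle=\int\zeta e^{-2\rho}f,\qquad E=\frac1\ell\int_{B_{3\ell}(y)}e^{-2\rho}(|\nabla u|^2+|u|^2).
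$$

By (A.2) on unit balls and (4.1), $E\le CM(\ell)/\ell$. The field $X=\zeta e^{-2\rho}\nu$ is admissible, and

$$
DX=-2\zeta e^{-2\rho}\,\nu\otimes\nu+O(e^{-2\rho}/\ell).
$$

We use, in turn, (2.3), then (2.2) with $\varphi=\zeta e^{-2\rho}$, and then $\int\operatorname{div}(|u|^2X)=0$. This gives

$$
\begin{aligned}
2\langle|\partial_\nu u|^2\rangle&\le\langle|\nabla u|^2-G\rangle+CE,\\
\langle|\nabla u|^2-G\rangle&=2\langle u\cdot\partial_\nu u\rangle+O(E),\\
\langle|u|^2\rangle&=\langle u\cdot\partial_\nu u\rangle+O(E).
\end{aligned}
$$

Combining the three relations, we find

$$
\langle|\partial_\nu u-u|^2\rangle\le CM(\ell)/\ell.\tag{4.2}
$$

*Step 3 (Blow-up sequence).* Let

$$
g=e^{-2\rho}\big(|u|^2+\ell\,|\partial_\nu u-u|^2\big)1_{B_{2\ell}(y)}.
$$

By (4.1), (4.2) and Fubini's theorem,

$$
\int_{B_{\ell+1}(y)}(g*e^{-|\cdot|})(z)\,dz\le CM(\ell)\le C\int_{B_{\ell+1}(y)}\Big(\int_{B_1(z)}e^{-2\rho}|u|^2\Big)dz.
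$$

So some $z\in B_{\ell+1}(y)$ satisfies $0<(g*e^{-|\cdot|})(z)\le C\int_{B_1(z)}e^{-2\rho}|u|^2$. Translate $z$ to the origin and normalize $\int_{B_1}|u|^2=1$. Since $\rho$ is $1$-Lipschitz, for each fixed $R\ge1$ and all large $n$ we have

$$
\int_{B_R}|u|^2+\ell\int_{B_R}|\partial_\nu u-u|^2\le Ce^{3R}.
$$

By (A.2), the norms of $u$ in $H^1(B_R)$ are bounded. Since $|o|\to\infty$, we may assume that $\nu$ converges locally uniformly to a constant unit vector $\mathbf e$. Hence

$$
\int_{B_R}|\partial_{\mathbf e}u-u|^2\to0\qquad\text{for every }R.\tag{4.3}
$$

For $q\in\overline D\cap B_R$ we have $m(q,R+2)\ge1$ and $m(q,2R+4)\le C_R$. Lemma 3.2 therefore gives, for large $n$,

$$
m(q,2)\ge c_R>0,\qquad m(q,2t)\le K_R\,m(q,t)\quad(t\le2).\tag{4.4}
$$

Thus Proposition 3.3 applies on each bounded set, with constants independent of $n$.

*Step 4 (Contradiction).* Since $D$ meets $B_1$, property (G1) provides a fixed point $q$ with $B_{r_*+4}(q)\subset D$ along a subsequence. By Proposition 3.3, at most $J$ cells meet $B_{r_*+3}(q)$, where the integer $J$ does not depend on $n$. Consider the disjoint balls

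$$
B^j=B_{r_*}(q-2jr_*\mathbf e),\qquad j=1,\dots,J.
$$

They lie in $D$ for large $n$. Indeed, if $\xi\in B^j$, then $\xi'=\xi+2jr_*\nu(\xi)$ belongs to $B_{r_*+4}(q)$. So $\xi'$ is visible from $o$, and $\xi\in(o,\xi']$.

We claim that, for large $n$, every cell meeting $\bigcup_jB^j$ also meets $B_{r_*+3}(q)$. Otherwise there are indices $i_n$ and points $\xi_n\in\omega_{i_n}\cap\bigcup_jB^j$ with $u_{i_n}=0$ on $B_{r_*+3}(q)$. A subsequence of $u_{i_n}$ converges in $L^2_{loc}(\mathbb R^N)$ to a function $f$, and $\partial_{\mathbf e}f=f$ by (4.3). Hence $f$ vanishes on the cylinder $B_{r_*+3}(q)+\mathbb R\mathbf e$, which contains $B_2(\xi_n)$. But Proposition 3.3 and (4.4) give $\int_{B_2(\xi_n)}u_{i_n}^2\ge c>0$. This proves the claim.

So at least one and at most $J$ cells meet $\bigcup_jB^j$. Replace each of them by a different ball $B^j$. The other cells are unchanged, and each new cell has eigenvalue at most $\sigma/2$. This contradicts (P). $\square$

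From now on, Proposition 3.3 holds at every $x\in\overline D$, with a constant depending only on $\Omega$.

## 5. Measure of the interface

We use a covering iteration of the type employed for singular sets by Han, Hardt and Lin [14].

**Lemma 5.1.** *There is $C$ with the following property. For every normalized minimizer, $x\in\overline D$ and $r\le1$, there are finitely many balls $B_{r_l}(x_l)$ with $x_l\in\overline D$ such that*

$$
\sum_lr_l^{N-1}\le\frac12r^{N-1},\qquad\mathcal H^{N-1}\Big(\Gamma\cap B_r(x)\setminus\bigcup_lB_{r_l}(x_l)\Big)\le Cr^{N-1}.
$$

*Proof.* Suppose that the assertion fails with $C=n$ for $u^n$, $x_n$, $r_n$.

*Step 1 (Compactness).* Set $U^n(y)=c_nu^n(x_n+r_ny)$, with $\int_{B_1}|U^n|^2=1$. Let $D^n$ and $\Gamma^n$ be the rescaled domain and interface. By Propositions 3.3 and 4.1, only a bounded number of components are nonzero in $B_4$, and they are bounded in $H^1(B_4)\cap L^\infty(B_4)$. After relabeling and passing to a subsequence, $U^n\to U$ in $L^2(B_4)$.

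By (G1), the sets $D^n$ converge in $B_4$ to a Lipschitz epigraph $D^\infty$, which may contain $B_4$. The limit $U$ vanishes outside $D^\infty$, belongs to some $\mathcal S_\mu(D^\infty\cap B_4)$, and satisfies $-\Delta U_i\le U_i$ in $B_4$. For $y\in\overline{D^\infty}\cap B_2$ and $t\le1$,

$$
0<\int_{B_{2t}(y)}|U|^2\le K\int_{B_t(y)}|U|^2.\tag{5.1}
$$

If, along a subsequence, $y$ is a limit of points where $U_i^n>0$, then Proposition 3.3 also gives

$$
\int_{B_t(y)}U_i^2\ge c\int_{B_t(y)}|U|^2.\tag{5.2}
$$

In particular, (5.2) holds on $\operatorname{supp}U_i\cap B_2$. Conversely, a point of $B_2\setminus\operatorname{supp}U_i$ has a neighborhood on which $U_i^n\equiv0$ for all large $n$.

*Step 2 (Boundary points).* We claim that, for $i\ne j$, the set

$$
E_{ij}=\partial D^\infty\cap\overline{B_1}\cap\operatorname{supp}U_i\cap\operatorname{supp}U_j
$$

is $\mathcal H^{N-1}$-negligible. If not, it has a density point at which $\partial D^\infty$ has a tangent plane. By (5.1), normalized blow-ups of $U$ at this point converge along a subsequence to some $V$. In suitable coordinates, the $V_l$ are subharmonic in $B_2$ and vanish for $y_N<0$, and $V\in\mathcal S_0(B_2\cap\{y_N>0\})$. By density and (5.2), every point of $\Pi=B_1\cap\{y_N=0\}$ belongs to $\operatorname{supp}V_i\cap\operatorname{supp}V_j$.

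Comparison with a harmonic function in a half-ball gives $|V|\le Cy_N^+$ in $B_1$. So $V$ is continuous there. Let $V_l^*$ be the reflection of $V_l$ across $\Pi$. For each $l$, the continuous function

$$
V_l-\sum_{l'\ne l}V_{l'}-\sum_{l'}V_{l'}^*
$$

is superharmonic off $\Pi$ and vanishes on $\Pi$. Its means over small spheres centered on $\Pi$ are nonpositive. It is therefore superharmonic in $B_1$.

By symmetry, the family formed by all the $V_l$ and $V_l^*$ belongs to $\mathcal S_0(B_1)$. Every point of $\Pi$ lies in the supports of four of its components, and so is singular. This contradicts the dimension bound in Lemma A.2.

*Step 3 (Covering).* Let $\Sigma$ be the union of the sets $E_{ij}$ and of the singular points of $U$ in $D^\infty\cap\overline{B_1}$. Every other point $y\in\overline{D^\infty}\cap\overline{B_1}$ is of one of two types.

*Case 1: $y$ lies in the support of only one component.* By Step 1, only one component of $U^n$ is present in a fixed ball around $y$. By the observation following Lemma A.2, $\Gamma^n$ misses that ball.

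*Case 2: $y$ is an interior regular zero of $U$, between $U_i$ and $U_j$.* Only $U_i^n$ and $U_j^n$ are present near $y$. Hence $U_i^n-U_j^n$ has uniformly bounded Laplacian there, and it converges in $C^1$ to $U_i-U_j$, whose gradient is nonzero. So $\Gamma^n$ has uniformly bounded measure in a fixed ball around $y$.

Both conditions are open, so $\Sigma$ is compact. Also $\mathcal H^{N-1}(\Sigma)=0$. Cover $\Sigma$ by finitely many balls centered on it, with radii $t_l$ such that $\sum_l(2t_l)^{N-1}\le1/2$. Cover the rest of $\overline{D^\infty}\cap\overline{B_1}$ by finitely many of the balls from Cases 1 and 2.

For large $n$, these two families cover $\overline{D^n}\cap\overline{B_1}$. Moreover, each ball of the first family lies in a ball of radius $2t_l$ centered in $\overline{D^n}$. The assertion thus holds with a constant independent of $n$, a contradiction. $\square$

**Proposition 5.2.** *For $x\in\overline D$ and $r\le1$, we have $\mathcal H^{N-1}(\Gamma\cap B_r(x))\le Cr^{N-1}$.*

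*Proof.* Apply Lemma 5.1, then apply it to each of the resulting balls, and continue. The portions of $\Gamma$ estimated at the successive stages have total measure at most $Cr^{N-1}\sum_{j\ge0}2^{-j}$. For every $j$, the remaining points are covered by balls with $\sum_lr_l^{N-1}\le2^{-j}r^{N-1}$. They therefore form a negligible set. $\square$

## 6. Proofs of the main theorems

*Proof of Theorem 1.1.* We work in $D$, where the scale $h$ becomes the constant $A$. Assertion i) follows from Propositions 3.3, 4.1 and 5.2.

By Proposition 3.3, (A.3) and doubling,

$$
|\omega_j\cap B_{2t}(y)|\ge ct^N\qquad\text{for }y\in\overline{\omega_j},\ t\le1.\tag{6.1}
$$

Since $\omega_j$ is connected, this gives $\operatorname{diam}\omega_j\le C|\omega_j|$. Summing over $j$ and using $|D|\le Ck$, we obtain iii).

For ii), let $x\in\overline{\omega_i}$, $t\le1$ and $\delta\le1/3$. Suppose that no ball $B_{\delta t}(y)$ with $y\in B_{2t}(x)$ lies in $\omega_i$. A point outside $\omega_i$ lies either outside $D$ or in the closure of another cell. So, by (G1) and (6.1), $u_i$ vanishes on a fixed proportion of each ball $B_{3\delta t}(y)$. Apply the Poincaré inequality on a family of these balls which covers $B_{2t}(x)$ with bounded overlap. With Proposition 3.3, (A.2) and doubling, we get

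$$
c\,m(x,2t)\le\int_{B_{2t}(x)}u_i^2\le C\delta^2t^2\int_{B_{3t}(x)}|\nabla u|^2\le C\delta^2m(x,2t).
$$

This is impossible for small $\delta$, which proves ii).

Now return to $\Omega$. Covering $\overline\Omega$ by $Ck$ balls of radius $h$ and using i), we obtain the upper bound in (1.3). By ii), both $\omega_i$ and $\Omega\setminus\omega_i$ have volume at least $ch^N$. The relative isoperimetric inequality gives $\mathcal H^{N-1}(\partial\omega_i\cap\Omega)\ge ch^{N-1}$. By i), each point belongs to at most $C$ of these boundaries, and the lower bound follows. $\square$

*Proof of Theorem 1.2.* We may assume that $k$ is large. We work in $D$, with $\|w_i\|_2=1$ and $a_i^2=\mu_i^{p-1}\in[\sigma^{p-1},1]$. Constants may now depend on $p$.

We first show that $m(x,2)\ge c$ for all $x\in\overline D$. By (G1), there is a ball $B_{r_*+1}(q)\subset D$ with $|q-x|\le C$. Let $\theta_i=\int_{B_{r_*+1}(q)}w_i^2$, and suppose that $\sum_i\theta_i\le1/2$. For $\zeta=\min\{1,(|\cdot-q|-r_*)^+\}$, identity (2.2) gives

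$$
\mathcal R(\zeta w_i)=\mu_i+\frac{\int|\nabla\zeta|^2w_i^2}{\int\zeta^2w_i^2}\le\mu_i+2\theta_i.
$$

Replace $w_1$ by the first eigenfunction of $B_{r_*}(q)$, and every other $w_i$ by $\zeta w_i$. Minimality implies

$$
\sigma^p\le\mu_1^p\le(\sigma/2)^p+C\sum_i\theta_i.
$$

So in every case $\sum_i\theta_i\ge c$. Applying Proposition 4.1 along a chain of balls of bounded length, we obtain $m(x,2)\ge c$.

Proposition 3.3 now gives $\int_{B_2(x)}u_i^2\ge c$ for every $x\in\omega_i$. Since $\int u_i^2\le1$ and $\omega_i$ is connected, its diameter is bounded. The remaining assertions follow from Theorem 1.1. $\square$

For a bounded open set $O$, let $n(O)$ be the largest number of pairwise disjoint open subsets of $O$ with $\lambda_1\le1$. Let $Q_R$ be an open cube of side $R$, and put

$$
\delta_N=\sup_{R>0}\frac{n(Q_R)}{R^N},\qquad b(O)=\big|\{x\in\mathbb R^N:\operatorname{dist}(x,\partial O)<1\}\big|.
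$$

The constant $\delta_N$ is positive, and it is finite by the Faber–Krahn inequality. Notice that $\partial O$ can be covered by $C_Nb(O)$ unit balls.

**Lemma 6.1.** *Every bounded open set $O$ satisfies $\big|n(O)-\delta_N|O|\big|\le C_N\,b(O)$.*

*Proof.* Given a small $\varepsilon>0$, choose $R$ with $n(Q_R)\ge(\delta_N-\varepsilon)R^N$. For a large integer $j$, put $k=j^Nn(Q_R)$ and take an optimal $k$-partition of $Q_{jR}$ with $p=\infty$. Its cells have $\lambda_1\le1$. Since $jRk^{-1/N}\ge\delta_N^{-1/N}$, Theorem 1.1 for the cube shows that each unit ball meets at most $C_N$ cells.

Choose a point $\xi_i$ in each cell. The function $z\mapsto\#\{i:\xi_i\in O+z\}$ has integral $k|O|$. It is supported in a set of volume $(1+o(1))(jR)^N$ as $j\to\infty$. So some translate $O+z$ contains at least $(\delta_N-2\varepsilon)|O|$ of the points. At most $C_Nb(O)$ of the corresponding cells meet $\partial O+z$, and the others lie in $O+z$ by connectedness. This proves the lower bound.

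For the upper bound, take $R$ with $\overline O\subset Q_R$. Place $j^N$ translates of $O$ periodically in $Q_{jR}$, and let $O'$ be the complement in $Q_{jR}$ of their closures. Then

$$
j^Nn(O)+n(O')\le\delta_N(jR)^N.
$$

Moreover, $|O'|\ge(jR)^N-j^N(|O|+b(O))$ and $b(O')\le j^Nb(O)+C_Rj^{N-1}$. Apply the lower bound to $O'$, divide by $j^N$, and let $j\to\infty$. $\square$

*Proof of Theorem 1.3.* Put $t_k=\mathfrak L_{k,\infty}(\Omega)^{1/2}$, which is comparable to $k^{1/N}$. We have $n(t\Omega)\ge k$ for $t>t_k$, and $n(t\Omega)<k$ for $t<t_k$. Since $\Omega$ is Lipschitz, $b(t\Omega)\le Ct^{N-1}$ for $t\ge t_k/2$. Lemma 6.1 gives (1.4).

For (1.5), dilate by $t_k$, so that all cells have eigenvalue $1$, and let $O=t_kB$. At least $n(O)$ cells meet $O$. Otherwise we could replace them by members of a family realizing $n(O)$ and leave one member unused, contradicting (P).

On the other hand, at most $n(O)$ cells lie inside $O$, and by Theorem 1.1 at most $Cb(O)$ cells meet $\partial O$. By Lemma 6.1, the number of cells meeting $B$ therefore differs from $\delta_Nt_k^N|B|$ by at most $C(r/h)^{N-1}$. Finally, (1.4) gives

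$$
\Big|\delta_Nt_k^N|B|-k\frac{|B|}{|\Omega|}\Big|\le Cr^Nk^{1-1/N}\le C\Big(\frac rh\Big)^{N-1}.\qquad\square
$$

## Appendix A. Auxiliary results

### A.1. Deformations

Let $u\in H_0^1(\Omega;\mathbb R^k)$ be segregated with nonzero components. Put $\mu_i=\mathcal R(u_i)$ and $\mathcal E(v)=\sum_i\int(|\nabla v_i|^2-\mu_iv_i^2)$, so that $\mathcal E(u)=0$. A *deformation of speed $M$* is a family of segregated $v^t\in H_0^1(\Omega;\mathbb R^k)$, defined for small $t>0$, such that for every $l$

$$
\|v_l^t-u_l\|_2\le Mt,\qquad\|\nabla v_l^t\|_2^2=\|\nabla u_l\|_2^2+O(t).
$$

Deformation (b) below is due to Conti, Terracini and Verzini [10, 11], and is the one used in [3].

**Lemma A.1.** *The following families are deformations.*

*(a) Let $\phi\in H_0^1(\Omega)$ with $|\phi|\le Cu_i$. Set $v_i^t=u_i+t\phi$, and $v_j^t=u_j$ for $j\ne i$. The speed is $\|\phi\|_2$, and*

$$
\mathcal E(v^t)=2t\int(\nabla u_i\cdot\nabla\phi-\mu_iu_i\phi)+o(t).
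$$

*(b) Let $0\le\varphi\in C_c^\infty(\Omega)$, and assume that*

$$
\int_{\{|u|\le t\}}|\nabla u|^2=O(t).\tag{A.1}
$$

*Set $v_i^t=(\hat u_i+t\varphi)^+$, and $v_j^t=(u_j-t\varphi)^+$ for $j\ne i$. The speed is $\|\varphi\|_2$, and*

$$
\mathcal E(v^t)=2t\int\Big(\nabla\hat u_i\cdot\nabla\varphi-\mu_iu_i\varphi+\sum_{j\ne i}\mu_ju_j\varphi\Big)+o(t).
$$

*(c) Let $X$ be admissible, and set $v^t=u\circ(\mathrm{id}-tX)^{-1}$. The speed is $2\|X\|_\infty\|\nabla u\|_2$, and $\mathcal E(v^t)/t$ tends to the integral in (2.3).*

*Proof.* Part (a) is immediate.

In (b), the components are segregated and $|v_l^t-u_l|\le t\varphi$. Outside $\{|u|\le t\|\varphi\|_\infty\}$ we have $|\nabla v_l^t-\nabla u_l|\le t|\nabla\varphi|$. On that set all the energies are $O(t)$, by (A.1). The expansion follows from the identity $\sum_l|\nabla v_l^t|^2=|\nabla(\hat u_i+t\varphi)|^2$ and the $C^{1,1}$ regularity of $a\mapsto(a^+)^2$.

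In (c), the map $\mathrm{id}-tX$ is bi-Lipschitz for small $t$, and it sends $\Omega$ into itself by visibility. A change of variables gives the assertions. $\square$

### A.2. Auxiliary lemmas

We recall the regularity theory for a fixed number of components; see [11, Theorem 8.3] and [19, Theorem 1.1 and Section 8].

**Lemma A.2.** *Let $O$ be open and connected, and let $0\not\equiv u\in\mathcal S_\mu(O)$. Then $u$ is locally Lipschitz. Its zero set consists of a relatively closed singular set, of Hausdorff dimension at most $N-2$, and of regular points. Near a regular point exactly two components $u_i,u_j$ are present, and $u_i-u_j$ is $C^1$ with nonzero gradient. In particular, the zero set has Lebesgue measure zero.*

Observe that, in a ball where only $u_i$ and $u_j$ are present, the inequalities for $\hat u_i$ and $\hat u_j$ give $-\Delta(u_i-u_j)=\mu_iu_i-\mu_ju_j$. In a ball where only one component is present, that component is positive by the strong maximum principle. Hence every zero of $u$ lies in the supports of at least two components.

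We also use Caccioppoli's inequality and the local maximum principle. If $0\le f\in H^1(B_{2t})$, $-\Delta f\le f$ and $t\le4$, then

$$
t^2\int_{B_t}|\nabla f|^2+t^N\sup_{B_t}f^2\le C_0\int_{B_{2t}}f^2,\qquad C_0=C_0(N).\tag{A.2}
$$

In particular,

$$
\int_{B_t}f^2\le C_0\,\frac{|\{f>0\}\cap B_t|}{t^N}\int_{B_{2t}}f^2.\tag{A.3}
$$

By (2.1), these estimates apply to $u_i$ and to $|u|$ for a normalized minimizer, also in balls crossing $\partial D$.

**Lemma A.3.** *There is $\kappa=\kappa(\Omega)\ge1$ such that the following holds for $x\in\overline\Omega$ and $r\le1/\kappa$. In $B_r(x)$, the set $\Omega$ is, in suitable coordinates, the epigraph of a $\kappa$-Lipschitz function. Moreover, $\Omega\cap B_r(x)$ is visible from some $o\in\overline\Omega$ with $|o-x|\le\kappa r^2$.*

*Proof.* The first assertion holds for every bounded Lipschitz domain. For the second, take $o=x$ if $\Omega$ is convex or if $B_r(x)\subset\Omega$.

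Otherwise, use coordinates centered at a boundary point nearest to $x$. Then $x=(0,x_N)$ with $x_N\ge0$, and locally $\Omega=\{y_N>g(y')\}$, where $g(0)=0$ and $|D^2g|\le\kappa$. Take $o=x+\kappa r^2e_N$. For $y\in\Omega\cap B_r(x)$ and $0<t\le1$,

$$
g(ty')\le tg(y')+\frac\kappa2t(1-t)r^2<ty_N+(1-t)o_N.
$$

So $y$ is visible from $o$. $\square$
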